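\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem*{main}{Theorem A}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\HH}{\mathsf{HH}}
\newcommand{\HC}{\mathsf{HC}}
\newcommand{\HP}{\mathsf{HP}}
\newcommand{\Perf}{\operatorname{Perf}}
\newcommand{\perfK}{\mathsf{perf}\,\K}
\newcommand{\Der}{\operatorname{Der}_{\Bbbk}\K}
\newcommand{\vshs}{$\mathsf{VSHS}$}
\newcommand{\pu}{[\![u]\!]}
\newcommand{\lu}{(\!(u)\!)}
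\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Marked chains in noncommutative Hodge theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Sheridan's theorem that the negative cyclic homology of a saturated weakly Calabi--Yau $A_\infty$ category with the degeneration property is a polarized variation of semi-infinite Hodge structures, including its statements about general categories and Morita invariance. The Getzler--Gauss--Manin connection can be computed by lifting a cycle to a first-order deformation, and any lift with a suitably restricted pole gives the same answer. Flatness, functoriality and covariant constancy of the higher residue pairing then hold because the relevant operations take lifts to lifts.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Mirror symmetry and cyclic homology}

Hodge-theoretic mirror symmetry identifies two variations of semi-infinite Hodge structures (\vshs), in the sense of Barannikov \cite{Bar}, whereas homological mirror symmetry identifies two $A_\infty$ categories. To deduce the first from the second, one needs to attach a \vshs{} to a category in a Morita invariant way. Sheridan \cite{She} proved that negative cyclic homology does this, with Getzler's connection \cite{Get} and Shklyarov's pairing \cite{Shk16}. The result is used in \cite{GPS,GS}; it applies with $\Z$-gradings for Calabi--Yau manifolds, and with $\Z/2$-gradings for Fano manifolds.

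The proof in \cite{She} constructs a separate chain homotopy for each compatibility. Flatness is quoted from \cite{Get}. Functoriality of the connection is a cancellation among some twenty families of terms. Covariant constancy of the pairing rests on a theory of $A_\infty$ multifunctors, a trace formula and a further three-part homotopy. We derive all three properties from one contraction (Lemma \ref{lem:contract}), whose proof consists of counting gaps on a circle.

\subsection{Standing notation}

We fix fields $\Bbbk\subset\K$, of any characteristic, and an abelian group $Y$ with homomorphisms $\Z\to Y\to\Z/2$ whose composite is non-zero. Everything is $Y$-graded. Integers denote their images in $Y$, signs and commutators use the parity in $\Z/2$, and $|a|':=|a|-1$. The variable $u$ has degree $2$. For a graded vector space $V$, we write $V\pu$ for the degreewise $u$-adic completion of $V[u]$, and $V\lu:=V\pu[u^{-1}]$. We set $f^\star(u):=f(-u)$.

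An $A_\infty$ category is $\K$-linear, uncurved and cohomologically unital, unless we say otherwise. It is \emph{proper} if each morphism complex has finite-dimensional cohomology, and \emph{saturated} if moreover the diagonal bimodule $\Delta$ is perfect. An \emph{$n$-dimensional weak proper Calabi--Yau structure} is a quasi-isomorphism of bimodules $\Delta\simeq\Delta^*[n]$, where $\Delta^*$ is the linear dual.

\subsection{Main result}

The terminology in the following statement is recalled in Section \ref{sec:vshs}.

\begin{main}[{\cite[Theorem A]{She}}]
Let $\cC$ be a graded $A_\infty$ category over $\K$.
\begin{enumerate}
\item The Getzler--Gauss--Manin connection $\nabla$ makes $\HC^-_\bullet(\cC)$ an unpolarized pre-\vshs{} over $\operatorname{Spec}\K$.
\item If $\cC$ is proper and has an $n$-dimensional weak proper Calabi--Yau structure, then the higher residue pairing $\langle\cdot,\cdot\rangle_{res}$ is a polarization of weight $n$.
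\item The module $\HC^-_\bullet(\cC)$, the connection and the pairing are Morita invariant.
\item If, in the situation of (2), $\cC$ is saturated and its Hodge-to-de Rham spectral sequence degenerates, then $(\HC^-_\bullet(\cC),\nabla,\langle\cdot,\cdot\rangle_{res})$ is a polarized \vshs.
\end{enumerate}
\end{main}

Here is how the argument relates to earlier work.
\begin{itemize}
\item Describing the connection on \emph{periodic} cyclic homology by lifting to a square-zero extension is due to Kaledin \cite{Kal}, and goes back to Goodwillie's rigidity theorem \cite{Goo}. The closest precedent for our approach is \cite[Proposition 3.2]{PVV}, where Petrov, Vaintrob and Vologodsky show, for $\mathsf{dg}$ algebras, that Getzler's formula provides such a lift. Rezchikov \cite[Section 7]{Rez} compares Getzler's connection with a homotopy-theoretic one.
\item Lemma \ref{lem:contract} is the Cartan homotopy formula of Rinehart \cite{Rin} and Getzler \cite{Get} in its simplest case, that of an Euler derivation. We prove it directly.
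\item Inverting $u$ loses the torsion in $\HC^-_\bullet$, which parts (1) and (3) must take into account. Our main observation is that lifts can be taken in an acyclic subcomplex $W$ which has only simple poles and is preserved by $A_\infty$ functors. To our knowledge this, and the resulting proofs of flatness and functoriality, are new.
\item We follow Shklyarov \cite{Shk16} in reducing covariant constancy to compatibility with opposites, products and the trace. Compatibility with products has been proved by explicit calculation for the connection in the $u$-direction (see \cite{Shk16,Azu}); for $\nabla$, we obtain it by multiplying lifts. Our proof of symmetry follows the outline in \cite{She}, and that of non-degeneracy is Shklyarov's \cite{Shk13}.
\end{itemize}

No result of \cite{She} is used. Besides the definition of cyclic homology and the homological perturbation lemma, we quote the general facts (F1)--(F4) of Section \ref{sec:morita} and the standard operations of Section \ref{sec:dg}; none of these involves a connection. The references mostly use $\Z$-gradings. As in \cite{She}, we use them with $Y$-gradings, which changes nothing in their proofs provided that shifts by all elements of $Y$ are allowed. We do not rederive the chain-level trace formula for the pairing in \cite{She}, which is not part of Theorem A.

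Part (1) is proved in Section \ref{sec:hoch}. Part (2) is Propositions \ref{prop:const} and \ref{prop:sym}, part (3) is Corollaries \ref{cor:mor} and \ref{cor:pairmor}, and part (4) is Theorem \ref{thm:degen}.

\section{Variations of semi-infinite Hodge structures: definitions}\label{sec:vshs}

\begin{defn}
An \emph{unpolarized pre-\vshs} is a graded $\K\pu$-module $\cE$ with additive operators $u\nabla_v:\cE\to\cE$ of degree $2$, depending $\K$-linearly on $v\in\Der$, such that
\[
u\nabla_v(fs)=u\,v(f)\,s+f\,u\nabla_vs\quad(f\in\K\pu),\qquad [u\nabla_v,u\nabla_w]=u\cdot u\nabla_{[v,w]}.
\]
A \emph{polarization of weight $n$} is a biadditive pairing $\cE\times\cE\to\K\pu$ of degree $0$ satisfying
\begin{align*}
\langle fs,gs'\rangle&=fg^\star\langle s,s'\rangle,\\
u\,v\langle s,s'\rangle&=\langle u\nabla_vs,s'\rangle-\langle s,u\nabla_vs'\rangle,\\
\langle s,s'\rangle&=(-1)^{n+|s||s'|}\langle s',s\rangle^\star.
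\end{align*}
These conditions are called \emph{sesquilinearity}, \emph{covariant constancy} and \emph{symmetry}. We have a \emph{polarized \vshs} if also $\cE$ is free of finite rank and the induced pairing on $\cE/u\cE$ is non-degenerate.
\end{defn}

\section{Hochschild invariants of $A_\infty$ categories}\label{sec:hoch}

Nothing in this section uses units. We use the sign conventions of \cite{Get,She}: morphisms carry their reduced degrees, the structure maps $\mu$ are odd and act from the left, and all rearrangements carry Koszul signs.

\subsection{Cyclic homology}

A \emph{word} $\mathbf a=a_0[a_1|\dots|a_s]$ is a tensor product of cyclically composable morphisms; its degree is $|a_0|+\sum_{i\ge1}|a_i|'$. Place its letters around a circle, and let $g_k$ be the \emph{gap} following $a_k$. A \emph{block} is a non-empty run of consecutive letters, and it \emph{closes} the gaps between them. A block consisting of all the letters still leaves one gap open.

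The Hochschild differential $b\mathbf a$ is the sum, over all blocks, of the result of applying $\mu$ to the block. The output of a block containing $a_0$ becomes the initial letter. The operator $b'$ omits the blocks closing $g_s$. Let $\mathbf a_k$ be the rotation of $\mathbf a$ that starts with $a_k$, with its Koszul sign and with $k$ taken modulo $s+1$. Put $t\mathbf a:=\mathbf a_s$ and $N\mathbf a:=\sum_k\mathbf a_k$.

Adjoin strict units $e^+$ to $\cC$, with $\mu^2(e^+,a)=a=(-1)^{|a|}\mu^2(a,e^+)$. The non-unital Hochschild complex $X=X(\cC)$ is spanned by the words $\mathbf a$ in $\cC$ and the words $e^+[\mathbf a]:=e^+[a_0|\dots|a_s]$. The same rule defines $b$ on the latter, and Connes' operator $B$ is given as follows:
\begin{equation}\label{eq:bB}
b\,e^+[\mathbf a]=(1-t)\mathbf a-e^+[b'\mathbf a],\qquad B\mathbf a=e^+[N\mathbf a],\qquad Be^+[\mathbf a]=0.
\end{equation}
Put $\partial:=b+uB$. Then $\HH_\bullet$, $\HC^-_\bullet$ and $\HP_\bullet=\HC^-_\bullet[u^{-1}]$ are the cohomologies of $(X,b)$, $(X\pu,\partial)$ and $(X\lu,\partial)$. The \emph{Hodge-to-de Rham spectral sequence} is that of the $u$-adic filtration on $X\pu$.

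An $A_\infty$ functor $F$ induces a map $F_*$ commuting with $b$ and $B$, compatibly with composition. It partitions the circle into blocks in all ways and applies $F$ to each, the block containing the initial letter coming first. A letter $e^+$ forms its own block and is unchanged.

\subsection{Marked chains}

Let $X'$ be defined like $X$, but with exactly one letter of each word \emph{marked}; the letter $e^+$ is never marked. Operations act on $X'$ by their usual formulae, a mark on an input passing to the output. Let $p:X'\to X$ forget the mark, and let $Z\subset X'$ be spanned by the words whose initial letter is marked. Then $bZ\subset Z$, so
\[
W:=X'\pu+u^{-1}Z
\]
is a subcomplex of $(X'\lu,\partial)$. Note that $uW\subset X'\pu$.

Given a generator $x=a_0[a_1|\dots|a_s]$ of $X'$ with $a_i$ marked, possibly with $a_0=e^+$, put $G:=\{g_i,\dots,g_s\}$. Define
\begin{itemize}
\item $\iota x$ to be the sum of those terms of $bx$ whose block closes every gap in $G$;
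\item $\sigma x$ to be the sum of those terms of $Bx$ obtained by cutting the circle at a gap outside $G$.
\end{itemize}
The operator $\iota$ takes values in $Z$. Both operators vanish on $Z$, because there $G$ consists of all the gaps.

\begin{lem}\label{lem:contract}
The operator $h:=-u^{-1}\iota-\sigma$ satisfies $[\partial,h]=1$ on $X'\lu$, and it preserves $W$. In particular, $W$ is acyclic.
\end{lem}

\begin{proof}
We have $hW\subset W$ since $\iota X'\subset Z$ and $hZ=0$. It remains to show that
\[
[B,\sigma]=0,\qquad[b,\iota]=0,\qquad[B,\iota]+[b,\sigma]=-1.
\]
The first holds because $B$ and $\sigma$ both produce, and both kill, words starting with $e^+$.

For the second, $(b\iota+\iota b)x$ consists of the terms of $b^2x$ in which the two blocks together close all of $G$: either the first block does so already, or the second closes what remains. The cancellations giving $b^2=0$ (disjoint blocks taken in either order, and the $A_\infty$ relations) occur among terms closing the same set of gaps. So this sum vanishes.

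For the third, let $\mathbf a=a_0[a_1|\dots|a_s]$ be a word in $\cC$ with $a_i$ marked, and put $\bar\sigma\mathbf a:=\mathbf a_1+\dots+\mathbf a_i$. Then $\sigma\mathbf a=e^+[\bar\sigma\mathbf a]$, while $\iota e^+[\mathbf a]$ is $-t\mathbf a$ if $i=s$ and is zero otherwise.

On $e^+[\mathbf a]$, only $B\iota$ and $\sigma b$ contribute, and $\sigma b\,e^+[\mathbf a]=e^+[\bar\sigma(1-t)\mathbf a]$. If $i<s$, then $B\iota$ gives zero and $\bar\sigma(1-t)\mathbf a=-\mathbf a$. If $i=s$, then $B\iota$ gives $-e^+[N\mathbf a]$ and $\bar\sigma(1-t)\mathbf a=N\mathbf a-\mathbf a$. Either way the total is $-e^+[\mathbf a]$.

On $\mathbf a$, we have $\iota B\mathbf a=-\mathbf a_i$ and $(1-t)\bar\sigma\mathbf a=\mathbf a_i-\mathbf a$. Hence, by \eqref{eq:bB},
\[
([B,\iota]+[b,\sigma])\,\mathbf a=-\mathbf a+e^+[N\iota\mathbf a+\bar\sigma b\mathbf a-b'\bar\sigma\mathbf a].
\]
A term of $b'\bar\sigma\mathbf a$ is specified by a gap outside $G$, at which we cut, and a block leaving that gap open. The terms whose block closes all of $G$ make up $N\iota\mathbf a$, and the others make up $\bar\sigma b\mathbf a$. Matching terms carry the Koszul sign of the same rearrangement, so the bracket is zero.
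\end{proof}

\subsection{The Getzler--Gauss--Manin connection}

Choose homogeneous bases of the morphism spaces. A derivation $v\in\Der$ acts on $X$ by differentiating coefficients, and on multilinear maps by differentiating matrix entries. Getzler's connection \cite{Get}, in the normalization of \cite{She}, is
\begin{equation}\label{eq:GGM}
\nabla_v:=v-u^{-1}b^{1|1}(v(\mu)|\,\cdot\,)-B^{1|1}(v(\mu)|\,\cdot\,).
\end{equation}
Here, for an odd cochain $\varphi$ on $\cC$,
\begin{align*}
b^{1|1}(\varphi|\mathbf a)&:=\sum\pm\,\mu(a_k,\dots,\varphi(\dots),\dots,a_s,a_0,\dots,a_m)[a_{m+1}|\dots|a_{k-1}],\\
B^{1|1}(\varphi|\mathbf a)&:=\sum\pm\,e^+[a_k|\dots|\varphi(\dots)|\dots|a_s|a_0|\dots|a_{k-1}].
\end{align*}
In both sums $\varphi$ is applied to a block of $a_k,\dots,a_s$, where $k\ge1$, and the sign is the Koszul sign of rotating the word and then applying $\varphi$ from the left. The second sum is zero if $a_0=e^+$.

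Let $\eps^2=0$, with $\eps$ of degree $0$. Applying the ring homomorphism $1+\eps v:\K\to\K[\eps]$ to the structure constants of $\cC$ gives an $A_\infty$ category $\cC_v$, with morphism spaces $hom_\cC\otimes\K[\eps]$ and structure maps $\mu+\eps v(\mu)$. \emph{We regard $\cC_v$ as a category over $\K$.} In $X(\cC_v)$, the words with $\eps$ on at least two letters span a subcomplex for $b$ and $B$. Reading $\eps$ as a mark, the quotient is $X\oplus X'$, with cyclic differential
\begin{equation}\label{eq:cone}
(\alpha,x)\longmapsto(\partial\alpha,\ \partial x+\dot b\alpha).
\end{equation}
Here $\dot b:X\to X'$ is obtained from $b$ by replacing $\mu$ with $v(\mu)$ and marking the output. Since \eqref{eq:cone} is a differential, $\partial\dot b+\dot b\partial=0$. By the product rule, $[v,\partial]=p\dot b$.

\begin{defn}
A \emph{lift} of a cycle $\alpha\in X\pu$ is an element $x\in W$ such that $(\alpha,x)$ is a cycle for \eqref{eq:cone}.
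\end{defn}

\begin{prop}\label{prop:lift}
The operator $u\nabla_v$ is a chain map on $X\pu$. Every cycle $\alpha\in X\pu$ has a lift, and for any lift $x$ we have
\begin{equation}\label{eq:lift}
u\nabla_v[\alpha]=[u(v\alpha-px)]\quad\text{in }\HC^-_\bullet(\cC).
\end{equation}
\end{prop}

\begin{proof}
The terms of $\dot b$ in which $v(\mu)$ absorbs the initial letter lie in $Z$, so are killed by $\iota$ and $\sigma$. Applying $p\iota$ and $p\sigma$ to the other terms gives exactly the sums defining $b^{1|1}(v(\mu)|\,\cdot\,)$ and $B^{1|1}(v(\mu)|\,\cdot\,)$. Thus
\[
\nabla_v=v+ph\dot b.
\]
By Lemma \ref{lem:contract}, $[\partial,\nabla_v]=-p\dot b+p\dot b=0$, and $x_0:=-h\dot b\alpha$ is a lift. For $x_0$, equation \eqref{eq:lift} holds on the chain level. Any other lift is $x_0+\partial y$ with $y\in W$, since $W$ is acyclic. This changes $u\,px$ by the boundary of $u\,py\in X\pu$.
\end{proof}

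\begin{thm}\label{thm:functor}
For any $A_\infty$ functor $F:\cC\to\cD$, and any bases in $\cC$ and $\cD$, we have $u\nabla_v\circ F_*=F_*\circ u\nabla_v$ on $\HC^-_\bullet$. In particular, the connection on $\HC^-_\bullet$ is independent of the bases.
\end{thm}

\begin{proof}
Applying $1+\eps v$ to the matrix entries of $F$ gives an $A_\infty$ functor $F+\eps v(F):\cC_v\to\cD_v$. It induces a chain map
\[
(\alpha,x)\longmapsto(F_*\alpha,\ F_*x+\dot F\alpha)
\]
of the complexes \eqref{eq:cone}, where $\dot F$ replaces one copy of $F$ by $v(F)$ and marks its output. Since $F_*$ preserves $Z$, it preserves $W$. So if $x$ lifts $\alpha$, then $F_*x+\dot F\alpha$ lifts $F_*\alpha$. The product rule gives $p\dot F=vF_*-F_*v$, whence
\[
vF_*\alpha-p(F_*x+\dot F\alpha)=F_*(v\alpha-px).
\]
Now apply \eqref{eq:lift}. For the last statement, take $F$ to be the identity.
\end{proof}

\begin{thm}\label{thm:flat}
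We have $[u\nabla_v,u\nabla_w]=u\cdot u\nabla_{[v,w]}$ on $\HC^-_\bullet(\cC)$.
\end{thm}

\begin{proof}
Write $D_w:=u\nabla_w$. Consider the operator $D_w$ of the $\K$-linear category $\cC_v$, whose bases are formed by the elements $c$ and $\eps c$ for $c$ a basis element of $\cC$. It is a chain map by Proposition \ref{prop:lift}, and it induces a chain map
\[
(\alpha,x)\longmapsto(D_w\alpha,\ D_wx+\dot D_w\alpha)
\]
of \eqref{eq:cone}. On $X'$, the operator $D_w$ is given by the usual formula. It commutes with $p$, and it preserves $W$ because $b^{1|1}(w(\mu)|\,\cdot\,)$ preserves $Z$. So if $x$ lifts $\alpha$, then $D_wx+\dot D_w\alpha$ lifts $D_w\alpha$.

The terms of $p\dot D_w$ arise from those of $D_w$ by replacing either the outer $\mu$ by $v(\mu)$, or $w(\mu)$ by $w(v(\mu))$. The commutator $[v,D_w]$ is $u[v,w]$ plus the same terms, but with $v(w(\mu))$ in place of $w(v(\mu))$. Therefore $[v,D_w]-p\dot D_w=D_{[v,w]}$. Using \eqref{eq:lift} twice,
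\begin{align*}
D_vD_w[\alpha]&=[u(vD_w\alpha-pD_wx-p\dot D_w\alpha)]\\
&=[D_w\,u(v\alpha-px)]+uD_{[v,w]}[\alpha]=D_wD_v[\alpha]+uD_{[v,w]}[\alpha].\qedhere
\end{align*}
\end{proof}

The Leibniz rule and $\K$-linearity in $v$ are visible in \eqref{eq:GGM}, so Theorem A(1) is proved.

\section{Morita invariance}\label{sec:morita}

Two $A_\infty$ categories are \emph{Morita equivalent} if there are bimodules between them whose tensor products, in either order, are quasi-isomorphic to the diagonal bimodules. We call an $A_\infty$ functor a \emph{Morita functor} if it is cohomologically full and faithful and its image split-generates. A $\mathsf{dg}$ category is viewed as an $A_\infty$ category with $\mu^1=d$ and $\mu^2(a,b)=(-1)^{|a|}ab$. Both $\mathsf{dg}$ categories and $\mathsf{dg}$ functors are unital unless we say otherwise. We use the following standard facts.

\begin{itemize}
\item[(F1)] The Yoneda embedding gives an $A_\infty$ functor from $\cC$ to a $\mathsf{dg}$ category $\cA$, bijective on objects and a quasi-isomorphism on morphism complexes. We call $\cA$ a \emph{$\mathsf{dg}$ model}. Pullback identifies the derived category of $\mathsf{dg}$ bimodules over $\cA$ with that of $A_\infty$ bimodules over $\cC$, respecting diagonals, linear duals and perfectness. See \cite[Section 2]{Sei} and \cite[Chapters 2, 4 and 7]{LH}.
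\item[(F2)] The compact objects of the derived category of $\cC$-modules are those split-generated by the Yoneda modules \cite[Section 5.3]{Kel94}. We write $\Perf\cC$ for their $\mathsf{dg}$ category; when $\cC$ is $\mathsf{dg}$ we may model it by homotopically projective $\mathsf{dg}$ modules. Tensoring with an invertible bimodule preserves compactness, so a Morita equivalence gives Morita functors $\cC\to\Perf\cD\leftarrow\cD$.
\item[(F3)] A $\mathsf{dg}$ Morita functor induces an isomorphism on $\HH_\bullet$. Two $\mathsf{dg}$ functors related by a natural transformation whose components are homotopy equivalences induce the same maps on $\HH_\bullet$ and $\HC^-_\bullet$. See \cite[Section 5.3]{Kel06}.
\item[(F4)] Let $\cU$ be the cobar construction of the bar construction of $\cC$, a non-unital $\mathsf{dg}$ category. The canonical $A_\infty$ functor $\eta:\cC\to\cU$ is a quasi-isomorphism on morphism complexes. Every $A_\infty$ functor from $\cC$ to a $\mathsf{dg}$ category is the composite of $\eta$ with a non-unital $\mathsf{dg}$ functor. See \cite[Sections 1.3 and 2.3.4]{LH}.
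\end{itemize}

Recall also that a map which commutes with $b$ and $B$, and is a quasi-isomorphism for $b$, is a quasi-isomorphism on the complexes of power series and of Laurent series. Indeed, on power series its cone is $u$-adically complete and acyclic modulo $u$.

\begin{cor}\label{cor:mor}
A Morita functor induces an isomorphism of unpolarized pre-\vshs. Hence so does a Morita equivalence.
\end{cor}

\begin{proof}
By Theorem \ref{thm:functor} and (F2), we need only know that a Morita functor $F$ induces an isomorphism on $\HH_\bullet$. If $F$ is bijective on objects, this follows by filtering $X$ by the number of letters. In general, (F1) then lets us assume that the target is a $\mathsf{dg}$ category $\cA$. Factor $F$ through the $\mathsf{dg}$ category with the objects of $\cC$ and the morphism complexes between their images in $\cA$. The first factor is bijective on objects, and (F3) applies to the second.
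\end{proof}

\section{Pairings on Hochschild and cyclic homology}

\subsection{The higher residue pairing for $\mathsf{dg}$ categories}\label{sec:dg}

We recall the construction of \cite[Sections 1.2 and 2]{Shk16}; see also \cite[Chapter 4]{Lod}. For a $\mathsf{dg}$ category $\cA$, let $\bar X(\cA)$ be the normalized Hochschild complex, spanned by words modulo those with an identity in a non-initial position. Replacing $e^+$ by the identity gives a quasi-isomorphism $X(\cA)\to\bar X(\cA)$ commuting with $b$ and $B$. Let $\alpha=a_0[a_1|\dots|a_s]$ and $\beta=b_0[b_1|\dots|b_r]$. We need three operations, the first two of which are natural for $\mathsf{dg}$ functors.

The \emph{reversal} $\alpha^\vee:=(-1)^s(\pm a_0[a_s|\dots|a_1])$, where $\pm$ is the Koszul sign, extends by $u\mapsto-u$ to an isomorphism of complexes $\bar X(\cA)\pu\to\bar X(\cA^{op})\pu$.

The \emph{product} $\alpha\times\beta:=\mathsf{sh}(\alpha,\beta)+u\,\mathsf{Sh}(\alpha,\beta)$ is a $\K\pu$-bilinear chain map from $\bar X(\cA)\pu\times\bar X(\cB)\pu$ to $\bar X(\cA\otimes\cB)\pu$. Writing $a_i$ for $a_i\otimes1$ and $b_j$ for $1\otimes b_j$,
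\begin{align*}
\mathsf{sh}(\alpha,\beta)&:=\sum\pm(a_0\otimes b_0)[\text{shuffles of }(a_1,\dots,a_s)\text{ and }(b_1,\dots,b_r)],\\
\mathsf{Sh}(\alpha,\beta)&:=(-1)^{|\alpha|}\sum\pm1[\text{shuffles of rotations of }\alpha\text{ and }\beta\text{ with }a_0\text{ before }b_0].
\end{align*}
The signs $\pm$ are Koszul signs; in the first line, $a_0$ and $b_0$ carry their unreduced degrees. The map $\mathsf{sh}$ is associative and induces the K\"unneth isomorphism on $\HH_\bullet$.

Let $\perfK$ be the $\mathsf{dg}$ category of complexes with finite-dimensional cohomology. The inclusion $\K\to\perfK$ is a Morita functor. The \emph{trace} $\int:\HC^-_\bullet(\perfK)\to\HC^-_\bullet(\K)=\K\pu$ is the inverse of the induced map.

A $\mathsf{dg}$ functor $P:\cA\otimes\cA^{op}\to\perfK$, that is, a proper bimodule, now gives a sesquilinear pairing of degree $0$ on $\HC^-_\bullet(\cA)$:
\[
\langle\alpha,\beta\rangle_P:=\int P_*(\alpha\times\beta^\vee).
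\]
By (F3), it depends only on the quasi-isomorphism class of $P$. If $\cA$ is proper, the \emph{higher residue pairing} is $\langle\cdot,\cdot\rangle_{res}:=\langle\cdot,\cdot\rangle_\Delta$. Setting $u=0$ in the construction gives the \emph{Mukai pairing} on $\HH_\bullet(\cA)$.

\subsection{The higher residue pairing for $A_\infty$ categories}

Shklyarov's pairing is transported to a proper $A_\infty$ category from a $\mathsf{dg}$ model. The next lemma shows that there is no ambiguity in doing so.

\begin{lem}\label{lem:model}
Let $F:\cC\to\cA$ be a cohomologically full and faithful $A_\infty$ functor to a proper $\mathsf{dg}$ category. Then the pairing $\langle F_*\alpha,F_*\beta\rangle_{res}$ on $\HC^-_\bullet(\cC)$ is independent of $\cA$ and $F$.
\end{lem}

\begin{proof}
Adjoin units to $\cU$ to obtain $\cU^+$. By (F4), $F=\tilde F\circ\eta$ for a $\mathsf{dg}$ functor $\tilde F:\cU^+\to\cA$. Its restriction to the ideal $\cU$ is a map of $\cU^+$-bimodules $\cU\to\tilde F^*\Delta$. This is a quasi-isomorphism, since $F$ and $\eta:\cC\to\cU$ are quasi-isomorphisms on morphism complexes. By naturality,
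\[
\langle F_*\alpha,F_*\beta\rangle_{res}=\langle\eta_*\alpha,\eta_*\beta\rangle_{\tilde F^*\Delta}=\langle\eta_*\alpha,\eta_*\beta\rangle_{\cU},
\]
where $\eta_*$ takes values in $\HC^-_\bullet(\cU^+)$. The right-hand side depends only on $\cC$.
\end{proof}

We denote this pairing by $\langle\cdot,\cdot\rangle_{res}$ too. It is the one in \cite{She}, which likewise agrees with Shklyarov's on a $\mathsf{dg}$ model.

\begin{cor}\label{cor:pairmor}
Cohomologically full and faithful functors between proper $A_\infty$ categories preserve $\langle\cdot,\cdot\rangle_{res}$. In particular, the isomorphisms of Corollary \ref{cor:mor} preserve it.
\end{cor}

\begin{proof}
Compose the functor with the map to a $\mathsf{dg}$ model of its target, and apply Lemma \ref{lem:model}. For Morita equivalences, note that $\Perf\cD$ is proper whenever $\cD$ is.
\end{proof}

This proves Theorem A(3). By (F1), it also allows us to replace $\cC$ by a $\mathsf{dg}$ model $\cA$ in the proofs of parts (2) and (4).

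\subsection{The higher residue pairing is covariantly constant}

The pairing takes values in $\K\pu$, which has no $u$-torsion, so here we may invert $u$.

\begin{lem}\label{lem:leibniz}
For $\mathsf{dg}$ categories $\cA,\cB$ and classes $\alpha\in\HP_\bullet(\cA)$, $\beta\in\HP_\bullet(\cB)$, we have
\[
\nabla_v(\alpha\times\beta)=\nabla_v\alpha\times\beta+\alpha\times\nabla_v\beta,\qquad\nabla_v(\alpha^\vee)=(\nabla_v\alpha)^\vee.
\]
\end{lem}

\begin{proof}
Choose bases containing the non-zero identity morphisms, and use the induced bases for tensor products and opposites. Then $\cA_v$ is a $\mathsf{dg}$ category with the same identities as $\cA$, and \eqref{eq:cone} has a normalized version $\bar X\oplus\bar X'$. The normalization map commutes with $v$, $p$ and $\dot b$.

We first restate Proposition \ref{prop:lift} in this setting. The map $X'\to\bar X'$ is a direct summand of the normalization map for $\cA\otimes\K[\eps]$, so is a quasi-isomorphism. Hence $\bar X'\lu$ is acyclic, by Lemma \ref{lem:contract}. Every cycle $\alpha\in\bar X\lu$ therefore extends to a cycle $(\alpha,x)$ with $x\in\bar X'\lu$, and the class $[v\alpha-px]$ does not depend on $x$. This class is zero if $\alpha=\partial\gamma$, as one sees by taking $x=\dot b\gamma$. So it depends only on $[\alpha]$, and choosing a representative that comes from $X\lu$ gives
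\begin{equation}\label{eq:liftHP}
\nabla_v[\alpha]=[v\alpha-px].
\end{equation}

Now take such cycles $(\alpha,x)$ for $\cA$ and $(\beta,y)$ for $\cB$. Multiply them, and push forward along the $\K$-linear $\mathsf{dg}$ functor
\[
\cA_v\otimes_\K\cB_v\longrightarrow\cA_v\otimes_{\K[\eps]}\cB_v=(\cA\otimes\cB)_v.
\]
These operations preserve the subcomplexes of words with at least two marks, and produce the cycle $(\alpha\times\beta,\ x\times\beta+\alpha\times y)$. The formula for $\times$ involves no structure constants, so
\[
v(\alpha\times\beta)-p(x\times\beta+\alpha\times y)=(v\alpha-px)\times\beta+\alpha\times(v\beta-py).
\]
By \eqref{eq:liftHP}, this is the first claim. For the second, $(\cA_v)^{op}=(\cA^{op})_v$, so $(\alpha^\vee,x^\vee)$ is a cycle; and reversal commutes with $v$ and $p$.
\end{proof}

\begin{prop}\label{prop:const}
The higher residue pairing of a proper category is covariantly constant.
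\end{prop}

\begin{proof}
For the category $\K$ we have $v(\mu)=0$, so $\nabla_v=v$. Theorem \ref{thm:functor}, applied to $\K\to\perfK$ and to $\Delta$, shows that $v\int\Delta_*\gamma=\int\Delta_*\nabla_v\gamma$. Taking $\gamma=\alpha\times\beta^\vee$ and using Lemma \ref{lem:leibniz}, we get
\[
v\langle\alpha,\beta\rangle_{res}=\langle\nabla_v\alpha,\beta\rangle_{res}+\langle\alpha,\nabla_v\beta\rangle_{res}\quad\text{in }\K\lu.
\]
Multiply by $u$ and use sesquilinearity.
\end{proof}

\subsection{Symmetry}

\begin{lem}\label{lem:dual}
For a proper $\mathsf{dg}$ bimodule $P$ over $\cA$, we have
\[
\langle\alpha,\beta\rangle_{P[1]}=-\langle\alpha,\beta\rangle_P,\qquad\langle\alpha,\beta\rangle_{P^*}=(-1)^{|\alpha||\beta|}\langle\beta,\alpha\rangle_P^\star.
\]
\end{lem}

\begin{proof}
Let $S:\perfK\to\perfK$ be the shift, and let $T:(\perfK)^{op}\to\perfK$ be the linear dual. We claim that
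\begin{equation}\label{eq:ST}
\int S_*\gamma=-\int\gamma,\qquad\int T_*(\gamma^\vee)=\Big(\int\gamma\Big)^\star.
\end{equation}
By (sesqui)linearity, it suffices to check this on the generator $\gamma=[1_\K]$. The second equation is then clear, and the first says that $\int[1_{\K[1]}]=-1$. To see this, work in the subcategory of finite-dimensional complexes. There the supertrace on one-letter words, extended by zero to longer words, is a chain map to $\K\pu$. It sends the generator to $1$, so it computes $\int$; and it sends $1_{\K[1]}$ to $-1$. Since $P[1]=S\circ P$, the first formula of the lemma follows.

Next let $\tau:\cB^{op}\otimes\cA^{op}\to(\cA\otimes\cB)^{op}$ be the Koszul swap. For words $\alpha$ and $\beta$ as in Section \ref{sec:dg},
\begin{equation}\label{eq:reverse}
(\alpha\times\beta)^\vee=(-1)^{|\alpha||\beta|}\tau_*(\beta^\vee\times\alpha^\vee).
\end{equation}
Indeed, the $\mathsf{sh}$ terms on both sides are the shuffles of the reversed words, with the Koszul sign times $(-1)^{s+r}$. The $\mathsf{Sh}$ terms on both sides are the shuffles of rotations of the reversed words with $b_0$ before $a_0$. Apart from $(-1)^{s+r}$ and the Koszul sign relative to the order $(a_0,\dots,a_s,b_0,\dots,b_r)$, their coefficient is $-u(-1)^{|\alpha|}$ on the left and $u(-1)^{|\alpha||\beta|+|\beta|+|\alpha|'|\beta|'}$ on the right. These agree.

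By definition $P^*=T\circ P^{op}\circ\tau$. Applying \eqref{eq:reverse} to $\beta\times\alpha^\vee$, and then \eqref{eq:ST}, gives
\[
\int(P^*)_*(\alpha\times\beta^\vee)=(-1)^{|\alpha||\beta|}\int T_*\big((P_*(\beta\times\alpha^\vee))^\vee\big)=(-1)^{|\alpha||\beta|}\langle\beta,\alpha\rangle_P^\star.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:sym}
If $\cC$ is proper and has an $n$-dimensional weak proper Calabi--Yau structure, then $\langle\alpha,\beta\rangle_{res}=(-1)^{n+|\alpha||\beta|}\langle\beta,\alpha\rangle_{res}^\star$.
\end{prop}

\begin{proof}
By (F1), the bimodules $\Delta$ and $\Delta^*[n]$ over a $\mathsf{dg}$ model are joined by quasi-isomorphisms of $\mathsf{dg}$ bimodules. They therefore define the same pairing, and Lemma \ref{lem:dual} applies.
\end{proof}

This completes the proof of Theorem A(2).

\subsection{Hodge-to-de Rham degeneration}

The following is \cite[Theorem 1.4]{Shk13}. That reference treats $\Z$-graded algebras, so we recall the argument in our setting.

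\begin{lem}[Shklyarov]\label{lem:nondeg}
If $\cA$ is a saturated $\mathsf{dg}$ category, then $\HH_\bullet(\cA)$ is finite-dimensional and the Mukai pairing is non-degenerate.
\end{lem}

\begin{proof}
Set $u=0$ throughout, and identify the Hochschild homology of a category with that of its perfect modules, using (F3). Since $\cA$ is proper, there is a $\mathsf{dg}$ functor
\[
ev:\cA\otimes\Perf(\cA^{op}\otimes\cA)\to\Perf\cA,\qquad(L,P)\mapsto P(L,-).
\]
Its restriction to $\cA\otimes\cA^{op}\otimes\cA$ is $\Delta\otimes1$ followed by the action $\perfK\otimes\cA\to\Perf\cA$, which on $\K\otimes\cA$ is the Yoneda embedding. By associativity of $\mathsf{sh}$, it follows that
\[
ev_*(\alpha\times(\xi^\vee\times\zeta))=\langle\alpha,\xi\rangle\,\zeta\qquad\text{for }\alpha,\xi,\zeta\in\HH_\bullet(\cA).
\]
Let $P\in\Perf(\cA^{op}\otimes\cA)$ resolve the diagonal. By the K\"unneth isomorphism, $[1_P]$ is a finite sum $\sum_i\xi_i^\vee\times\zeta_i$. The functor $ev(-,P)$ maps to the Yoneda embedding by a natural homotopy equivalence, so (F3) gives
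\[
\alpha=ev_*(\alpha\times[1_P])=\sum_i\langle\alpha,\xi_i\rangle\,\zeta_i.
\]
Thus the $\zeta_i$ span $\HH_\bullet(\cA)$, and the pairing has zero left kernel.
\end{proof}

\begin{thm}[= Theorem A(4)]\label{thm:degen}
If $\cC$ is saturated and its Hodge-to-de Rham spectral sequence degenerates at $E_1$, then $\HC^-_\bullet(\cC)$ is free of finite rank over $\K\pu$, and the higher residue pairing is non-degenerate modulo $u$.
\end{thm}

\begin{proof}
Passing to a $\mathsf{dg}$ model does not change the spectral sequence from $E_1$ onwards. Choose a deformation retraction of $(X,b)$ onto its cohomology $H$. The homological perturbation lemma, whose series converge $u$-adically, extends it to a $\K\pu$-linear homotopy equivalence
\[
(X\pu,\partial)\simeq\Big(H\pu,\ \sum_{r\ge1}u^r\delta_r\Big).
\]
The first non-zero $\delta_r$ would be a non-zero differential in the spectral sequence, so all the $\delta_r$ vanish. Hence $\HC^-_\bullet\cong H\pu$, and the natural map $\HC^-_\bullet/u\HC^-_\bullet\to\HH_\bullet$ is an isomorphism. It identifies the reduction of $\langle\cdot,\cdot\rangle_{res}$ with the Mukai pairing. Both assertions now follow from Lemma \ref{lem:nondeg}.
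\end{proof}

\end{document}
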